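\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sS{{\mathcal S}}
\newcommand\sU{{\mathcal U}}
\newcommand\PP{{\mathbb P}}

\title[The Catanese--Fujita--Kawamata decomposition]
{A short proof of the Catanese--Fujita--Kawamata decomposition for singular hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lombardi and Schnell showed that a torsion-free sheaf on a smooth projective variety splits into a hermitian flat bundle and a generically ample sheaf whenever it carries a semi-positively curved singular hermitian metric with the minimal extension property. We give a short and elementary proof. One chain of inequalities produces the flat summand together with its splitting, and a pencil of curves takes the place of the restriction theorem for semistable sheaves.
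\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a fibration between smooth complex projective varieties. When $Y$ is a curve, a theorem of Fujita \cite{F,CD} splits $f_*\omega_{X/Y}$ into a hermitian flat bundle and an ample bundle. Catanese and Kawamata \cite{CK} extended this to bases of any dimension, with a second summand that is \emph{generically ample}: it becomes an ample bundle on a general complete intersection curve of sufficiently high degree. The following terminology comes from \cite{LS}.

\begin{defn}
A \emph{Catanese--Fujita--Kawamata decomposition} of a torsion-free coherent sheaf $\sF$ is an isomorphism $\sF\simeq\sU\oplus\sA$ in which $\sU$ is a hermitian flat bundle and $\sA$ is generically ample. Either summand may be zero.
\end{defn}

Iwai \cite{Iw} found such a decomposition for the reflexive hull of $f_*\omega_{X/Y}^{\otimes m}$. Lombardi and Schnell then treated the sheaf itself.

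\begin{theorem}[{\cite[Theorem 2]{LS}}]\label{thm:pluri}
For every surjective morphism $f\colon X\to Y$ of smooth complex projective varieties and every $m\geq2$, the sheaf $f_*\omega_{X/Y}^{\otimes m}$ has a Catanese--Fujita--Kawamata decomposition.
\end{theorem}

They derive this from their main result, \cite[Theorem 3]{LS}. Our purpose is to prove that result more simply. The argument also gives an explicit degree for the curves, which we include in the statement.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth complex projective variety of dimension $n\geq 1$, and let $\sF$ be a torsion-free coherent sheaf of rank $r$ on $Y$. Assume that $\sF$ has a singular hermitian metric with semi-positive curvature and the minimal extension property. Then $\sF$ has a Catanese--Fujita--Kawamata decomposition $\sF\simeq\sU\oplus\sA$.

More precisely, if $\sA\neq0$, then $\sA$ is ample on the intersection of general divisors $D_i\in|a_iH|$, $1\leq i\leq n-1$, whenever $H$ is very ample and all $a_i\geq2^r$.
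\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:pluri}]
The sheaf $f_*\omega_{X/Y}^{\otimes m}$ is torsion-free, and it has a singular hermitian metric with the two required properties \cite[Theorem 1.1]{PT}, \cite[Theorem 27.1]{HPS}. So Theorem \ref{thm:main} applies.
\end{proof}

The proof in \cite{LS} works with the last Harder--Narasimhan quotient of $\sF$. If this quotient has degree zero, the Lefschetz theorem and intersection theory on a surface show that its first Chern class vanishes. It is then flat by the theorem of Cao and P\u{a}un \cite{CP}, in the form \cite[Theorem 26.1]{HPS}, and it splits off by \cite[Theorem 26.4]{HPS} and Schur's lemma. Generic ampleness comes from Flenner's restriction theorem. Iwai's proof in the reflexive case uses the Mehta--Ramanathan theorem. In that case, flatness and splitting are available without the minimal extension property \cite{HIM}, through Raufi's curvature currents and the work of Bando and Siu.

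None of these results is needed here. The proof consists of two observations about subsheaves of degree zero in $\sF^*$.
\begin{enumerate}
\item Such a subsheaf, of rank $p$, gives a $p$-form of length one on $\sF$. Evaluating the form on $p$ minimal extensions shows that they are an orthonormal frame of a direct summand (Proposition \ref{prop:split}). This gives local freeness, flatness and the splitting all at once.
\item On a general curve, $\sF^*$ has a largest subsheaf of degree zero. Its rank cannot go up with the degree of the curve. When the rank stops dropping, these subsheaves agree where two curves meet, so they come from $Y$ (Proposition \ref{prop:curves}).
\end{enumerate}
Beyond basic facts about plurisubharmonic functions and coherent sheaves, we use only the existence of Harder--Narasimhan filtrations in a family of curves, and Hartshorne's criterion for ampleness on a curve.

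Both observations build on earlier ideas. The inequality in (1) is modeled on the proof of \cite[Theorem 26.1]{HPS} by Hacon, Popa and Schnell, which is the case $p=r$. What we add is that, for $p<r$, its equality case also contains the splitting. In (2), degenerating to a reducible curve is the method of Mehta and Ramanathan \cite{MR}. In our situation, semi-positivity reduces it to a comparison of two subspaces at a node. For effective restriction theorems in general, see \cite[Chapter 7]{HL} and \cite{BK}.

\section{The minimal extension property}\label{sec:mep}

Let $Y$ and $\sF$ be as in Theorem \ref{thm:main}. We fix a very ample divisor $H$ and compute degrees on $Y$ against $H^{n-1}$. Write $\sE=\sF^*$, and let $Y_0$ be the open set where $\sF$ is locally free. Its complement has codimension at least two. Fibers of sheaves are denoted by roman letters, as in $F_y$. By GAGA, we may pass freely between algebraic and analytic coherent sheaves on $Y$.

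We follow the conventions of \cite[\S\S16--20]{HPS}. A \emph{singular hermitian metric} $h$ on $\sF$ is a measurable family of hermitian norms on the fibers $F_y$, $y\in Y_0$. The norms may be degenerate or infinite, but almost every point is \emph{regular}, meaning that the norm there is finite and positive definite. The metric has \emph{semi-positive curvature} if $\log|u|$, computed in the dual metric, is plurisubharmonic (psh) or identically $-\infty$ for every local holomorphic section $u$ of $\sE|_{Y_0}$. We assume this throughout. Let $B\subset\mathbb C^n$ be the unit ball, and let $d\mu$ be Lebesgue measure, scaled so that $B$ has volume one.

\begin{defn}
The metric has the \emph{minimal extension property} if the following holds for some nowhere dense closed analytic set $Z\supset Y\smallsetminus Y_0$. Given an embedding $B\hookrightarrow Y$ with center $y\notin Z$ and a unit vector $v\in F_y$, some $s\in H^0(B,\sF)$ satisfies $s(0)=v$ and $\int_B|s|^2\,d\mu\leq1$.
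\end{defn}

The first lemma is standard (see \cite{Ra} or \cite[Proposition 25.1]{HPS}), and we include its short proof. For local sections $u_1,\dots,u_p$ of $\sE$, we let $|u_1\wedge\dots\wedge u_p|^2$ denote the determinant of their Gram matrix.

\begin{lemma}\label{lem:det}
Let $M$ be either $Y$, or a smooth projective curve in $Y_0$ almost all of whose points are regular. Then every coherent subsheaf $\sS\subset\sE|_M$ has $\deg\sS\leq0$. If $\deg\sS=0$, then $c_1(\sS)=0$ in $H^2(M,\mathbb R)$, and $\det\sS$ has local generators $\sigma$ with $|\sigma|=1$.
\end{lemma}

\begin{proof}
Let $p\geq1$ be the rank of $\sS$, and let $\sigma$ be a local generator of $\det\sS$. We claim that $\varphi=\log|\sigma|^2$ is psh. Since psh functions extend across analytic sets of codimension two, we may work in a chart in $M\cap Y_0$ where $\sigma=u_1\wedge\dots\wedge u_p$ for a frame of $\sS$. The Gram matrix $G$ of the $u_j$ is positive definite almost everywhere, and $w^*Gw=|\sum w_ju_j|^2$ is psh for every holomorphic vector $w$. The standard convolutions $G_\varepsilon$ inherit the last property. They are smooth and positive definite, and they decrease to $G$. Near a point $z_0$, choose a holomorphic matrix $P$ with $P^*G_\varepsilon P=I+O(|z-z_0|^2)$. Then
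\[
i\partial\bar\partial\log\det G_\varepsilon\;=\;i\partial\bar\partial\operatorname{tr}(P^*G_\varepsilon P)\;\geq\;0\qquad\text{at }z_0 .
\]
So $\varphi$ is a decreasing limit of psh functions and is finite almost everywhere, which proves the claim.

The positive current $\frac{i}{2\pi}\partial\bar\partial\varphi$ is independent of $\sigma$ and represents $-c_1(\sS)$. Its mass, for a K\"ahler form in the class of $H$, is $-\deg\sS$. Thus $\deg\sS\leq0$, and in case of equality the current vanishes. Then locally $\varphi=2\operatorname{Re}\psi$ with $\psi$ holomorphic, and $e^{-\psi}\sigma$ has length one.
\end{proof}

In particular, whether a subsheaf of $\sE$ has degree zero does not depend on $H$. The next proposition is the only place where the minimal extension property is used.

\begin{prop}\label{prop:split}
Suppose that $h$ has the minimal extension property. Let $\sS\subset\sE$ be a subsheaf of degree zero and rank $p$, and let $\sA=\ker(\sF\to\sS^*)$. Then $\sF=\sU\oplus\sA$, where $\sU$ is a hermitian flat bundle of rank $p$.
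\end{prop}

\begin{proof}
We may assume $p\geq1$. Call a point \emph{good} if it is regular, lies outside $Z$, and has a neighborhood on which $\sS$ is a subbundle of $\sE$. Almost every point is good. Let $\sU\subset\sF$ be the sheaf of those sections whose value is orthogonal to $A_y$ for almost every $y$. Since $\sF$ is torsion-free, $\sU\cap\sA=0$.

By Lemma \ref{lem:det}, we can cover $Y$ by balls $B$, centered at good points, on which $\det\sS$ has a generator $\sigma$ of length one. We view $\sigma$ as an alternating $p$-form on $\sF|_B$; it is defined on all of $B$ by Hartogs' theorem. It vanishes whenever one of its arguments lies in $\sA$. At a good point $y$, the number $\sigma(v_1,\dots,v_p)$ is the determinant of the projections of the $v_j$ to $A_y^\perp$, in a suitable orthonormal basis. Hadamard's inequality therefore gives
\begin{equation}\label{eq:hadamard}
|\sigma(v_1,\dots,v_p)|\leq|v_1|\cdots|v_p| .
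\end{equation}
For unit vectors, equality holds exactly when they form an orthonormal basis of $A_y^\perp$.

Take such a basis at the center of $B$, and extend it to sections $s_1,\dots,s_p\in H^0(B,\sF)$ with $\int_B|s_j|^2d\mu\leq1$. The holomorphic function $g=\sigma(s_1,\dots,s_p)$ has $|g(0)|=1$. The mean value inequality, \eqref{eq:hadamard}, and $\log t\leq t-1$ yield
\[
0\;\leq\;\int_B\log|g|^2\,d\mu\;\leq\;\sum_{j=1}^p\int_B\log|s_j|^2\,d\mu\;\leq\;\sum_{j=1}^p\int_B\bigl(|s_j|^2-1\bigr)\,d\mu\;\leq\;0 .
\]
So equality holds throughout, and $|s_j|=1$ and $|g|=1$ almost everywhere. By continuity, $g$ has no zeros. By the equality case of \eqref{eq:hadamard}, the $s_j$ form an orthonormal basis of $A_y^\perp$ for almost every $y$. In particular, they are sections of $\sU$.

Now consider the map given by Cramer's rule,
\[
\sF|_B\longrightarrow\sO_B^{\oplus p},\qquad
s\longmapsto\bigl(g^{-1}\sigma(s_1,\dots,s_{j-1},s,s_{j+1},\dots,s_p)\bigr)_{j}.
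\]
It sends $s_1,\dots,s_p$ to the standard basis and kills $\sA$. Since $\sF/\sA$ is torsion-free of rank $p$, the kernel is exactly $\sA|_B$. Hence
\[
\sF|_B=\sO_Bs_1\oplus\dots\oplus\sO_Bs_p\oplus\sA|_B .
\]
As $\sU\cap\sA=0$, it follows that $\sF=\sU\oplus\sA$ and that the $s_j$ are a frame of $\sU|_B$. The transition matrix between two such frames is holomorphic and almost everywhere unitary, hence unitary and locally constant. Thus $\sU$ is hermitian flat.
\end{proof}

\section{Catanese--Fujita--Kawamata decompositions}

\subsection{Restriction to curves}
For a tuple $a=(a_1,\dots,a_{n-1})$ of positive integers, a \emph{curve of type $a$} is a one-dimensional intersection $D_1\cap\dots\cap D_{n-1}$ with $D_i\in|a_iH|$. When $n=1$, this means $Y$ itself. A general curve of type $a$ is smooth and connected, and it avoids any given closed subvariety of codimension at least two.

We need the following standard fact \cite[Theorem 2.3.2]{HL}. Given a vector bundle on a family of smooth projective curves over an irreducible variety, there is a dense open subset of the base over which the Harder--Narasimhan filtrations on the fibers come from one filtration by subbundles.

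\begin{prop}\label{prop:curves}
Let $p$ be the largest rank of a subsheaf of degree zero in $\sE$. If all $a_i\geq2^r$ and $C$ is a general curve of type $a$, then every subsheaf of $\sE|_C$ of degree $\geq0$ has rank at most $p$.
\end{prop}

\begin{proof}
For $n=1$ this is Lemma \ref{lem:det}, so let $n\geq2$. For any type $a$, put $T_a=\prod_i|a_iH|$ and
\[
W_a=\{(y,D_1,\dots,D_{n-1})\in Y\times T_a \mid y\in D_1\cap\dots\cap D_{n-1}\}.
\]
The projection $q\colon W_a\to Y$ is Zariski-locally trivial, and its fiber is a product of $n-1$ projective spaces. By Fubini's theorem, Lemma \ref{lem:det} applies to almost every curve of type $a$. By the fact just recalled, it follows that for every curve $C$ in a Zariski-dense open subset $T_a^\circ\subset T_a$, all subsheaves of $\sE|_C$ have degree $\leq0$. Those of degree zero are then subbundles, and they lie in a largest one, $\sS_C$. It is the first term of the Harder--Narasimhan filtration if that term has degree zero, and is zero otherwise. We choose $T_a^\circ$ so that the $\sS_C$ form a subbundle $\sS_a$ of $q^*\sE$ over it, and we write $p(a)$ for the rank of $\sS_a$. We have to show that $p(a)\leq p$ when all $a_i\geq2^r$.

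\smallskip
\emph{Step 1: comparison at a node.}
Take general divisors $D_i\in|a_iH|$ and $D_1'\in|cH|$, where $c\geq1$. They cut out a smooth surface $\Sigma=D_2\cap\dots\cap D_{n-1}$ (equal to $Y$ if $n=2$) and two curves $C=D_1\cap\Sigma$ and $C'=D_1'\cap\Sigma$. Set $b=(a_1+c,a_2,\dots,a_{n-1})$. We claim that
\begin{equation}\label{eq:node}
p(b)\;\leq\;\dim\bigl(S_{C,y}\cap S_{C',y}\bigr)\qquad\text{for every }y\in C\cap C'.
\end{equation}
Choose a curve $C''\subset\Sigma$ from $T_b^\circ$ that meets $C+C'$ transversally at smooth points. Blowing up these points turns the pencil spanned by $C+C'$ and $C''$ into a morphism from a smooth surface to $\PP^1$. All but finitely many fibers belong to $T_b^\circ$. We discard the fibers that do not, except for $C+C'$. On what remains, $\sE$ pulls back to a vector bundle, and the pullback of $\sS_b$ extends across $C+C'$ to a saturated subsheaf $\sG$. Because we are on a smooth surface, $\sG$ is locally free, and is a subbundle outside a finite set. So $\sG|_C$ and $\sG|_{C'}$ are subsheaves of $\sE|_C$ and $\sE|_{C'}$, and
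\[
\deg\sG|_C+\deg\sG|_{C'}=\deg\sG|_{C''}=0 .
\]
Neither term is positive, so both vanish. Hence $\sG|_C$ and $\sG|_{C'}$ are subbundles of $\sS_C$ and $\sS_{C'}$. Taking fibers at $y$ gives \eqref{eq:node}.

\smallskip
\emph{Step 2: descent to $Y$.}
The curves $C$ and $C'$ do meet, so \eqref{eq:node} gives $p(b)\leq p(a)$. The same argument applies to every index, so $p(a)$ is non-increasing in each variable. Its values lie in $\{0,\dots,r\}$. Therefore $p(a)=p(2a)$ for some $a=(2^j,\dots,2^j)$ with $0\leq j\leq r$. By monotonicity, it is enough to prove $p(a)\leq p$ for this one type.

Take $c=a_1$ in Step 1. Then $p(b)=p(a)$, and \eqref{eq:node} becomes $S_{C,y}=S_{C',y}$. The tuples $(y,D_1,D_1',D_2,\dots,D_{n-1})$ with $y$ on all the divisors form an irreducible variety, so this equality holds for a general such tuple. Now view $\sS_a$ as a rational map from $W_a$ to the Grassmann bundle of $\sE|_{Y_0}$. We have just shown that, on a general fiber of $q$, this map does not depend on the first factor. By symmetry it depends on none of the factors. So it descends to a rational section of the Grassmann bundle, that is, to a saturated subsheaf $\sS\subset\sE$ of rank $p(a)$. On a general curve $C$ of type $a$, the subbundles $\sS|_C$ and $\sS_C$ agree generically, hence everywhere. Thus $\deg\sS=0$, and so $p(a)\leq p$.
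\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose a subsheaf $\sS\subset\sE$ of degree zero and of the largest possible rank $p\geq 0$. As noted after Lemma \ref{lem:det}, this choice does not involve $H$. Proposition \ref{prop:split} gives $\sF=\sU\oplus\sA$ with $\sU$ hermitian flat of rank $p$.

Suppose $\sA\neq0$, and let $C$ be a general curve of type $a$, with all $a_i\geq2^r$. If $\sA|_C$ had a nonzero quotient bundle $\sQ$ of degree $\leq0$, then $(\sU|_C\oplus\sQ)^*$ would be a subsheaf of $\sE|_C$ of degree $\geq0$ and rank greater than $p$. Proposition \ref{prop:curves} rules this out. By Hartshorne's criterion \cite[Theorem 2.4]{Ha}, a vector bundle on a smooth complex projective curve is ample if all its nonzero quotient bundles have positive degree. Hence $\sA|_C$ is ample.\qed

\begin{rmk}
A reader who prefers to quote the restriction theorem can skip the proof of Proposition \ref{prop:curves}, at the cost of the bound $2^r$. Indeed, for $a_1=\dots=a_{n-1}\gg0$, the Harder--Narasimhan filtration of $\sE$ restricts to that of $\sE|_C$ by \cite[Theorem 7.1.1]{HL}. Its slopes are $\leq0$ by Lemma \ref{lem:det}, and the proposition follows. The whole proof then consists of \S\ref{sec:mep} and the two paragraphs above.
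\end{rmk}

\section{Further applications}

The arguments of \S\ref{sec:mep} use $H$ only through a K\"ahler form in its class. They therefore also give the following statement.

\begin{cor}
Let $\sF$ be a torsion-free coherent sheaf on a connected compact K\"ahler manifold, having a singular hermitian metric with semi-positive curvature and the minimal extension property. Then $\sF=\sU\oplus\sA$, where $\sU$ is hermitian flat and every nonzero torsion-free quotient of $\sA$ has positive degree for every K\"ahler class.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:split} to a subsheaf of $\sF^*$ of degree zero and maximal rank. If $\sQ\neq0$ were a torsion-free quotient of $\sA$ of degree $\leq0$, then $(\sU\oplus\sQ)^*\subset\sF^*$ would have larger rank, and degree zero by Lemma \ref{lem:det}.
\end{proof}

\begin{rmk}
We do not claim that the bound $2^r$ is optimal, but any bound has to grow with $r$. On $\PP^2$, let $\sE$ be the kernel of the evaluation map $H^0(\sO(d))\otimes\sO\to\sO(d)$, and let $\sF=\sE^*$. As a quotient of a trivial bundle, $\sF$ has a semi-positively curved metric, and the images of constant sections provide minimal extensions. It has no flat summand, because $\PP^2$ is simply connected and $H^0(\sE)=0$. However, if $C$ is a smooth curve of degree at most $d$, then a nonzero form of degree $d$ vanishing on $C$ gives a nowhere zero section of $\sE|_C$. So $\sF|_C$ is not ample.
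\end{rmk}

\end{document}
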